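\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[right=3cm, left=3cm]{geometry}

\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Sexc}{\mathcal{S}_{\rm exc}}
\DeclareMathOperator{\Gal}{Gal}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Decomposition groups of specializations]{On decomposition groups of specializations near a branch point}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Galois theory, specializations, decomposition groups, inertia groups}

\begin{abstract}
Given a finite Galois extension $E/k(T)$ in characteristic zero with $E/k$ regular, a theorem of K\"onig, Legrand, and Neftin describes the decomposition group at a prime $\fp$ of $k$ of any specialization at a point that is $\fp$-adically close to a branch point. We give a short proof of the general form of this theorem, by comparing two fibres modulo $\fp$. The proof uses neither power series nor Beckmann's formula for inertia groups, which we recover as a complement.
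\end{abstract}

\maketitle

\section{Introduction}

\subsection{Local behaviour of specializations}

Given a number field $k$ and a finite group $G$, a standard way to construct Galois extensions of $k$ with group $G$ is to specialize a \textit{$k$-regular $G$-extension} $E/k(T)$, that is, a Galois extension with group $G$ and no new constants. Many applications require control of the completions of the specializations $E_{t_0}/k$, $t_0\in\mathbb{P}^1(k)$. At all but finitely many primes $\fp$ of $k$, the completion is unramified unless $t_0$ is congruent modulo $\fp$ to a branch point $t_i$. Points far from the branch points were studied by D\`ebes and Ghazi \cite{DG12}. This note deals with the remaining ones.

\subsection{Main result}

\subsubsection{Background}

In this introduction, take $t_i\in k$, and set $n:=v_\fp(t_0-t_i)$. Write $D_{t_i}$ and $I_{t_i}$ for the decomposition and inertia groups of $E/k(T)$ at $t_i$. For $n>0$ and almost all $\fp$, Beckmann \cite{Bec91} showed that the inertia group of $E_{t_0}/k$ at $\fp$ is conjugate to $I_{t_i}^n$; see also Conrad \cite{Con00}. The decomposition group was determined by K\"onig, Legrand, and Neftin \cite{KLN19}, with applications to Grunwald problems, crossed products, and parametric sets. K\"onig and Neftin \cite[\S2.4]{KN22} later bounded the set of exceptional primes in terms of a discriminant, starting from the proof in \cite{KLN19}.

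\subsubsection{The decomposition group}

Let $\varphi$ be the projection from $D_{t_i}$ to $D_{t_i}/I_{t_i}=\Gal(E_{t_i}/k)$, and $D_{t_i,\fp}$ the decomposition group of $E_{t_i}/k$ at $\fp$.

\begin{theorem}[K\"onig--Legrand--Neftin]\label{thm:intro}
For all but finitely many primes $\fp$ of $k$, the following holds. If $t_0\in k$ is not a branch point, and $v_\fp(t_0-t_i)$ is positive and coprime to $|I_{t_i}|$, then $\varphi^{-1}(D_{t_i,\fp})$ is, up to conjugation in $G$, the decomposition group of $E_{t_0}/k$ at $\fp$.
\end{theorem}

We prove the full version \cite[Theorem 4.1]{KLN19}, stated below as Theorem \ref{thm:main}. It allows arbitrary branch points and intersection multiplicities, holds over fraction fields of Dedekind domains, and also describes the unramified part of the completion. As in that statement, the exceptional set is only asserted to be finite; we do not reprove the bound of \cite{KN22}.

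\subsubsection{About the proof}

The argument of \cite{KLN19} passes to the fraction field of a two-dimensional power series ring. It computes the Galois group over this field through Puiseux expansions, Eisenstein's theorem, and a linear disjointness lemma. It then reduces modulo $T-t_0$, and applies Beckmann's theorem to settle the coprime case.

We use none of these tools. Fix a point $y$ of the cover above $t_i$. Some point $x$ above $t_0$ is congruent to $y$ modulo $\fp$. If an element $\sigma$ of the local Galois group moves $x$ as $g\in G$ does, then
\[
\sigma y\equiv\sigma x=xg\equiv yg.
\]
The two ends lie in the fibre above $t_i$, a finite set which depends on neither $t_0$ nor $\fp$. For almost all $\fp$, its points stay distinct modulo $\fp$, and so $\sigma y=yg$. This gives every assertion that does not involve coprimality. The others follow by evaluating at $x$ a uniformizer at $y$.

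Both devices have classical models. Turning a congruence into an equality, because reduction is injective on a fixed finite set, is familiar from the weak Mordell--Weil theorem \cite[\S VIII.1]{Sil09}. Evaluating a local equation of a divisor is the idea behind Weil's decomposition theorem. Closer to our setting, Bilu \cite[Theorems 5.1, 6.1, and 7.1]{Bil18} compares the valuations of two functions near a point, matches the roots of congruent polynomials, and shows that fibres near a branch point ramify. His comparison rests on Puiseux expansions and Eisenstein's theorem; see also \cite[\S5]{BSS13}. Here, the single identity \eqref{eq:z} takes its place.

\section{Notation and preliminaries}\label{sec:prelim}

We fix notation for primes in \S\ref{sec:primes}, and express specializations in terms of points in \S\ref{sec:ff}. Everything in this section is standard.

\subsection{Primes of Dedekind domains}\label{sec:primes}

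Let $R$ be a Dedekind domain of characteristic zero, $k$ its fraction field, and $\widetilde{k}$ an algebraic closure of $k$. A \textit{prime} of $k$ is a non-zero prime ideal $\fp$ of $R$. As in \cite{KLN19}, the fields $R/\fp$ are assumed perfect. We write $v_\fp$ for the normalized valuation and $k_\fp$ for the completion.

Call $\beta\in\widetilde{k}^\times$ a \textit{unit at $\fp$} if $v(\beta)=0$ for every extension $v$ of $v_\fp$ to $\widetilde{k}$. A given $\beta\ne0$ is a unit at all but finitely many primes, and only finitely many primes ramify in a given finite extension of $k$.

Let $t_0\in\mathbb{P}^1(k)$ and $t\in\mathbb{P}^1(\widetilde{k})$ be distinct, and let $\fp'$ be a prime of $k(t)$ over $\fp$. We say that $t_0$ and $t$ \textit{meet modulo $\fp'$} if $t_0$ and $t$, or else $1/t_0$ and $1/t$, are $\fp'$-integral and congruent modulo $\fp'$. They \textit{meet modulo $\fp$} if this happens for some $\fp'$. Let $m_t$ be the minimal polynomial of $t$ over $k$, with $m_\infty:=1$. When $t$ is $0$, $\infty$, or a unit at $\fp$, the \textit{intersection multiplicity} is
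\[
I_\fp(t_0,t):=\begin{cases} v_\fp(m_t(t_0)) & \text{if } v_\fp(t_0)\ge0,\\ v_\fp(m_{1/t}(1/t_0)) & \text{if } v_\fp(t_0)\le0.\end{cases}
\]
These notions are invariant under $(t_0,t)\mapsto(1/t_0,1/t)$.

\subsection{Function field extensions}\label{sec:ff}

Let $E/k(T)$ be a $k$-regular $G$-extension.

\subsubsection{Specializations}

For $t\in\mathbb{P}^1(\widetilde{k})$, the extension $E(t)/k(t)(T)$ has group $G$. Choose a prime of $E(t)$ over $T-t$ (over $1/T$ if $t=\infty$), and denote its decomposition group, inertia group, and residue field by $D_t$, $I_t$, and $E(t)_t$. The action on the residue field gives an epimorphism
\[
\varphi_t:D_t\to\Gal(E(t)_t/k(t))
\]
with kernel $I_t$. The \textit{branch points} are the finitely many $t$ with $I_t\neq1$.

For a prime $\fp'$ of $k(t)$, let $D_{t,\fp'}$ be a decomposition group of $E(t)_t/k(t)$ at $\fp'$. If $t_0\in\mathbb{P}^1(k)$ is not a branch point, then $\varphi_{t_0}$ is an isomorphism. We use it to view the decomposition group $D_{t_0,\fp}$ of the \textit{specialization} $E_{t_0}/k$ as a subgroup of $G$, well defined up to conjugation.

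\subsubsection{Points}

Let $A$ be the integral closure of $R[T]$ in $E$. Since $R[T]$ is integrally closed, $A^G=R[T]$. A \textit{point over} $t\in\widetilde{k}$ is an $R$-algebra homomorphism $x:A\to\widetilde{k}$ with $x(T)=t$. As $A$ is integral over $R[T]$, there are points over every $t$, and their values are integral over $R[t]$. For $\sigma\in\Gal(\widetilde{k}/k(t))$ and $g\in G$, the composites $\sigma x$ and $xg$ are again points over $t$.

The constant extension $E(t)/E$ is unramified, and $A\otimes_Rk(t)$ is the integral closure of $k(t)[T]$ in $E(t)$; see \cite[Theorem 3.6.3]{Sti09}. A point $x$ over $t$ extends linearly to this ring. The kernel is a prime over $T-t$, and every such prime arises in this way. For this prime, $E(t)_t$ is the field $k(x)$ generated by the values of $x$, and the definitions of $D_t$ and $\varphi_t$ read
\begin{equation}\label{eq:dict}
\sigma x=xg\quad\Longleftrightarrow\quad g\in D_t\ \text{ and }\ \varphi_t(g)=\sigma|_{k(x)}.
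\end{equation}

We also need the transitivity of $G$ on fibres, in any characteristic; see \cite[Chapter V, \S2.2]{Bou72}. We include a well-known proof.

\begin{lemma}\label{lem:trans}
If two ring homomorphisms $\xi,\eta$ from $A$ to a field agree on $R[T]$, then $\eta=\xi g$ for some $g\in G$. In particular, there are only finitely many points over a given $t$.
\end{lemma}

\begin{proof}
Otherwise, pick $f_g\in A$ with $\eta(f_g)\ne\xi(gf_g)$ for each $g\in G$, and set $F:=\sum_g f_gX_g$, with indeterminates $X_g$. The polynomial $\prod_{h\in G}(Y-hF)$ has coefficients in $A^G=R[T]$, so its images under $\xi$ and $\eta$ coincide. The second image vanishes at $Y=\eta(F)$, whence $\eta(F)=\xi(hF)$ for some $h$. Comparing coefficients of $X_h$ gives a contradiction.
\end{proof}

\section{Main result}\label{sec:main}

We keep the notation of \S\ref{sec:prelim}. Let $t_1,\dots,t_r$ be the branch points of $E/k(T)$. Given $i\in\{1,\dots,r\}$, write $e:=|I_{t_i}|$ and $\varphi:=\varphi_{t_i}$.

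\subsection{Statement of Theorem \ref{thm:main}}

\begin{theorem}\label{thm:main}
There is a finite set $\Sexc$ of primes of $k$, depending only on $E/k(T)$, for which the following holds. Let $\fp\notin\Sexc$, and let $t_0\in\mathbb{P}^1(k)\setminus\{t_1,\dots,t_r\}$ meet $t_i$ modulo $\fp$. Then $t_0$ and $t_i$ meet modulo exactly one prime $\fp'$ of $k(t_i)$ over $\fp$, and $k(t_i)_{\fp'}=k_\fp$. Moreover:
\begin{itemize}
\item[(1)] Some $G$-conjugate $U$ of $D_{t_0,\fp}$ satisfies $U\subseteq D_{t_i}$ and $\varphi(U)=D_{t_i,\fp'}$.
\item[(2)] The field $N:=E(t_i)_{t_i}\cdot k(t_i)_{\fp'}$ is unramified over $k_\fp$, and is contained in the completion $L:=E_{t_0}\cdot k_\fp$.
\item[(3)] If $I_\fp(t_0,t_i)$ is coprime to $e$, then $U=\varphi^{-1}(D_{t_i,\fp'})$, and $N$ is the maximal unramified subextension of $L/k_\fp$.
\end{itemize}
\end{theorem}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}

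It suffices to find $\Sexc$ for one $i$ at a time. Replacing $T$ by $1/T$ if necessary, we assume $t_i\ne\infty$. Set $m:=m_{t_i}$, and fix a point $y$ over $t_i$ which gives the prime defining $D_{t_i}$. Thus $E(t_i)_{t_i}=k(y)$. There are three steps.

\subsubsection{Step I}

We first choose $\Sexc$ and identify $\fp'$.

The localization of $A$ at $\ker y$ is the valuation ring of a prime of $E$ over $m(T)$. Its ramification index is $e$, because constant extensions are unramified. If $z\in A$ is a uniformizer, then $z^e/m(T)$ is a unit of this ring, that is,
\begin{equation}\label{eq:z}
c\,z^e=b\,m(T)\qquad\text{for some } b,c\in A \text{ with } y(b)\,y(c)\ne0.
\end{equation}
Consider the following finitely many non-zero elements of $\widetilde{k}$:
\begin{itemize}
\item[(a)] the non-zero roots of $m$, and the differences of distinct roots of $m$;
\item[(b)] one non-zero value $y'(f)-y''(f)$, $f\in A$, for each pair $y'\ne y''$ of points over $t_i$;
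\item[(c)] $y(b)$ and $y(c)$.
\end{itemize}
Let $\Sexc$ consist of the primes at which one of them is not a unit, together with the primes which ramify in $k(y)/k$.

Now let $\fp$ and $t_0$ be as in the theorem, and let $\fp'$ be a prime over $\fp$ modulo which $t_0$ and $t_i$ meet. Embed $\widetilde{k}$ in an algebraic closure $\widetilde{k_\fp}$ of $k_\fp$, so that the valuation $v$ of $\widetilde{k_\fp}$ extending $v_\fp$ induces $\fp'$. The group $\Gamma:=\Gal(\widetilde{k_\fp}/k_\fp)$ acts on $\widetilde{k}$ and preserves $v$. Write $\beta\equiv\gamma$ if $v(\beta-\gamma)>0$.

By (a), $t_i$ is zero or a unit at $\fp$. So meeting modulo $\fp'$ simply means that $t_0\ne\infty$ and $t_0\equiv t_i$, and we have $I_\fp(t_0,t_i)=v(m(t_0))$. Again by (a), $t_i$ is the only root of $m$ congruent to $t_0$. Hence $\Gamma$ fixes $t_i$, that is, $k(t_i)_{\fp'}=k_\fp$. Finally, any prime of $k(t_i)$ over $\fp$ is induced by $v\circ\tau$ for some $\tau\in\Gal(\widetilde{k}/k)$. If $t_0$ and $t_i$ meet modulo that prime, then $t_0\equiv\tau t_i$, so $\tau t_i=t_i$ and the prime is $\fp'$.

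\subsubsection{Step II}

Next, we compare the fibres over $t_0$ and $t_i$, and obtain (1) and (2).

Let $x$ be a point over $t_0$. The values of $x$ and $y$ are $v$-integral, and their reductions to the residue field of $v$ agree on $R[T]$. Apply Lemma \ref{lem:trans} to these reductions. After replacing $x$ by some $xg$, we get $x(f)\equiv y(f)$ for all $f\in A$, which we abbreviate to $x\equiv y$.

Since $t_0$ is not a branch point, \eqref{eq:dict} gives, for each $\sigma\in\Gamma$, a unique $\rho(\sigma)\in G$ with $\sigma x=x\rho(\sigma)$, namely $\rho(\sigma)=\varphi_{t_0}^{-1}(\sigma|_{k(x)})$. The homomorphism $\rho$ identifies $\Gal(L/k_\fp)$ with $U:=\rho(\Gamma)$, which is by definition a conjugate of $D_{t_0,\fp}$. As $\sigma$ preserves $v$, we have
\[
\sigma y\equiv\sigma x=x\rho(\sigma)\equiv y\rho(\sigma).
\]
Both $\sigma y$ and $y\rho(\sigma)$ are points over $t_i$, so they are equal by (b). By \eqref{eq:dict}, this says that
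\begin{equation}\label{eq:key}
\rho(\sigma)\in D_{t_i}\quad\text{and}\quad\varphi(\rho(\sigma))=\sigma|_{k(y)}\qquad\text{for all }\sigma\in\Gamma.
\end{equation}
The restrictions $\sigma|_{k(y)}$ form the decomposition group $D_{t_i,\fp'}$ at the prime of $k(y)$ induced by $v$. This proves (1); for another prime of $k(y)$ over $\fp'$, conjugate $U$ inside $D_{t_i}$.

By \eqref{eq:key}, $\sigma$ fixes $N=k(y)\cdot k_\fp$ pointwise if and only if $\rho(\sigma)\in I_{t_i}$. In particular, $\ker\rho$ fixes $N$. Hence
\begin{equation}\label{eq:LN}
N\subseteq L\quad\text{and}\quad\Gal(L/N)\cong U\cap I_{t_i}.
\end{equation}
As $\fp$ is unramified in $k(y)/k$, the extension $N/k_\fp$ is unramified. This proves (2).

\subsubsection{Step III}

Lastly, we evaluate \eqref{eq:z} at $x$, and obtain (3).

By (c) and $x\equiv y$, both $x(b)$ and $x(c)$ have valuation $0$. The element $x(z)$ of $L$ therefore satisfies
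\[
v(x(z))=\frac{v(m(t_0))}{e}=\frac{I_\fp(t_0,t_i)}{e}.
\]
If $I_\fp(t_0,t_i)$ is coprime to $e$, then $e$ divides the ramification index of $L/k_\fp$, which is also that of $L/N$. But $[L:N]=|U\cap I_{t_i}|\le e$ by \eqref{eq:LN}. So $L/N$ is totally ramified of degree $e$, and $U$ contains $I_{t_i}=\ker\varphi$. Together with (1) and (2), this gives (3). \qed

\subsection{On completions and inertia groups}

The following complement is not needed for Theorem \ref{thm:main}. It shows that the same method yields Beckmann's formula, as well as the radical generator of $L$ found in the proof of \cite[Theorem 4.4]{KLN19}. Keep the notation of \S\ref{sec:proof}, and set $\alpha:=y(b)/y(c)$ and $n:=I_\fp(t_0,t_i)$.

\begin{proposition}
After adding to $\Sexc$ finitely many primes, independent of $t_0$, one has $L=N(\theta)$ for some $\theta$ with $\theta^e=\alpha\,m(t_0)$, and the inertia group of $E_{t_0}/k$ at $\fp$ is conjugate to $I_{t_i}^n$.
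\end{proposition}

\begin{proof}
The group $I_{t_i}$ is the stabilizer of $y$, and so is the inertia group of $E/k(T)$ at $\ker y$. As $k$ has characteristic zero, it is cyclic, and $gz-z$ is again a uniformizer for each $g\in I_{t_i}\setminus\{1\}$; see \cite[Chapter IV, \S2]{Ser79}. For each such $g$, write $c_g\,(gz-z)=b_g\,z$ with $b_g,c_g\in A\setminus\ker y$. Enlarge $\Sexc$ so that $e$ and all $y(b_g)$, $y(c_g)$ are units at $\fp$. Evaluating at $x$ then gives
\begin{equation}\label{eq:tame}
x(gz)/x(z)\not\equiv1\qquad\text{for all } g\in I_{t_i}\setminus\{1\}.
\end{equation}

By \eqref{eq:z}, one has $\alpha\,m(t_0)/x(z)^e\equiv1$. Hensel's lemma provides $\theta\in L$ with $\theta^e=\alpha\,m(t_0)$ and $\theta/x(z)\equiv1$. If $\sigma\in\Gamma$ fixes $N(\theta)$ pointwise, then $g:=\rho(\sigma)$ lies in $I_{t_i}$, and
\[
x(gz)/x(z)=\sigma(x(z))/x(z)\equiv\sigma(\theta)/\theta=1.
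\]
So $g=1$ by \eqref{eq:tame}, which proves $L=N(\theta)$.

In the maximal unramified extension of $k_\fp$, all units are $e$-th powers, and $\alpha\,m(t_0)$ has valuation $n$. Thus $\theta$ has degree $e/\gcd(e,n)$ over that field. By \eqref{eq:LN}, $\rho$ maps the inertia group of $L/k_\fp$ onto a subgroup of $I_{t_i}$ of this order, and the only such subgroup is $I_{t_i}^n$.
\end{proof}

\end{document}
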